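\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}_{\mathrm{fd}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title[Local unipotence of the squared antipode]{A short proof that the squared antipode of a twisted function algebra is locally unipotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a proalgebraic group in characteristic zero. Etingof and
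Gelaki recently proved that a tensor automorphism of a
dimension-preserving fiber functor on $\Rep(G)$ is locally unipotent
whenever its traces equal the dimensions. This settled their conjecture
on the squared antipode of a twisted function algebra. We give a shorter
and more elementary proof. It keeps the Koszul identity from their
argument, but needs no Newton sums, Fourier inversion, or congruences.
In their place we use the inequality $|p(1)|\leq2^{\deg p}|p(0)|$ for a
polynomial $p$ with no zeros in the open unit disk.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Throughout, $G$ is a proalgebraic group over an algebraically closed
field $k$ of characteristic zero, and $\Rep(G)$ is the category of
finite-dimensional rational $G$-modules. By a tensor functor
$F:\Rep(G)\to\Vect(k)$ we mean an exact faithful $k$-linear monoidal
functor to finite-dimensional vector spaces; no compatibility with the
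symmetry is assumed. It is \emph{dimension-preserving} if
$\dim F(V)=\dim V$ for all $V$. A tensor automorphism $T$ of $F$ is a
natural family of invertible operators $T_V$ on the spaces $F(V)$ such
that $T_{\mathbf 1}=1$ and the tensor structure of $F$ identifies
$T_{V\otimes W}$ with $T_V\otimes T_W$.

The purpose of this paper is to give a simple proof of the following
theorem of Etingof and Gelaki.

\begin{theorem}[{\cite[Theorem~1.1]{EG2}}]\label{thm:main}
Let $T$ be a tensor automorphism of a dimension-preserving tensor
functor $F:\Rep(G)\to\Vect(k)$, and assume that
\begin{equation}\label{eq:trace}
  \tr(T_V)=\dim V\qquad\text{for all }V\in\Rep(G).
\end{equation}
Then $(T_V-1)^{\dim V}=0$ for all $V\in\Rep(G)$.
\end{theorem}

The motivating application concerns the twist $A=\OO(G)^J$ of the
function algebra by a Hopf $2$-cocycle $J$. This is a cotriangular Hopf
algebra with $R$-form $J_{21}^{-1}*J$. Denote its antipode by $S$, its
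Drinfeld element by $u\in A^*$, and the action of $u$ on a right
$A$-comodule $W$ by $u_W$.

\begin{corollary}[{\cite[Corollary~1.2]{EG2}}]\label{cor:hopf}
If $W$ is a right $A$-comodule of finite dimension $d\geq1$, then
$(u_W-1)^d=0$, and $(S^2-1)^{2d-1}$ annihilates the matrix coefficients
of $W$. In particular, $S^2$ is locally unipotent on $A$.
\end{corollary}

The last assertion was posed as \cite[Conjecture~6.1]{EG1}, and was
verified in \cite[Theorem~6.4]{EG1} for deformations of the trivial
cocycle. The only earlier proof of Theorem~\ref{thm:main} known to us is
the one in \cite{EG2}.\footnote{That paper also computes, modulo roots
of unity, the spectrum of an arbitrary tensor automorphism on Schur
functors \cite[Proposition~3.1]{EG2}. We do not treat this further
result here.} It first uses the Koszul identity to locate the zeros of
certain polynomials. It then bounds the coefficients of their Newton
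sums by Fourier inversion on a character group, turns Frobenius
congruences at large primes into equalities, and compares the poles of
two generating functions along an arithmetic progression chosen to avoid
torsion. We keep only the first of these steps. The rest of our proof
consists of rational approximation of finitely many real numbers and
factorization of complex polynomials in one variable.

\subsection{Strategy of proof of Theorem~\ref{thm:main}}
Let $n=\dim V$. We may view the $n$ eigenvalues of $T_V$ as complex
numbers. Their sum is $n$, so it is enough to show that their largest
modulus $r$ is at most $1$.

We collect the eigenvalues of the operators $r^{-j}T_{\wedge^jV}$ in a
polynomial $P(z,t)$. The variable $t$ records $j$, and the variable $z$
switches off the eigenvalues of modulus less than $1$: all eigenvalues
contribute at $z=1$, and only those of modulus $1$ contribute at $z=0$.
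The Koszul identity shows that $P$ has no zeros in the open unit bidisk,
and that $P(0,t)$ has a zero $t_0$ with $|t_0|\leq1$. These two facts
force $P(1,t_0)=0$. But \eqref{eq:trace} gives $P(1,t)=(1-t/r)^n$, so
$r=t_0$ and $r\leq1$.

\subsection{Organization of the paper}
Three short lemmas are proved in Section~\ref{sec:prelim}. In
Section~\ref{sec:proofs} we combine them to obtain
Theorem~\ref{thm:main}, and then recall how Corollary~\ref{cor:hopf}
follows. No result of \cite{EG2} is assumed.

\subsection*{Acknowledgements}
The idea of combining the Koszul identity with the polynomial growth of
symmetric powers comes from \cite{EG2}, whose authors attribute their
main argument to ChatGPT 6 Pro. Lemma~\ref{lem:koszul} is the opening
step in the proof of \cite[Lemma~2.2]{EG2}, with unitary characters
replaced by bounded multiplicative functions. That step also uses the
product of the moduli of the zeros, as we do; for Hilbert series this is
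an older device, see \cite{SZ}. The deduction of
Corollary~\ref{cor:hopf} is that of \cite{EG2}.

Degeneration by an integral weight, as in Lemma~\ref{lem:weight}, is
standard for Gr\"obner bases \cite[Chapter~1]{St}, and a related
comparison of a polynomial with a face of its Newton polytope appears in
\cite{Sm}. Lemma~\ref{lem:bidisk} is a known property of stable
polynomials \cite[Lemma~4.8]{Kn}, often derived from Hurwitz's theorem
\cite[Lemma~2.4(d)]{Wa}. Our contribution is to apply these tools to the
eigenvalues of largest modulus.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectra and the Koszul identity}
Fix a dimension-preserving $F$, a tensor automorphism $T$ of $F$, and a
representation $V$ of dimension $n\geq1$. Eigenvalues are always listed
with algebraic multiplicity. Those of $T_V$ are denoted
$\lambda_1,\ldots,\lambda_n$.

If $0\to X\to Y\to Z\to0$ is exact, the list for $T_Y$ is the union of
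the lists for $T_X$ and $T_Z$. The list for $T_{X\otimes Y}$ consists of
the pairwise products of the entries of the lists for $T_X$ and $T_Y$.
Since $\wedge^mV$ and $\Sym^mV$ are quotients of $V^{\otimes m}$, each
eigenvalue of $T_{\wedge^mV}$ or $T_{\Sym^mV}$ is a product of $m$
factors taken from the $\lambda_i$. All these eigenvalues thus lie in
the finitely generated field $\Q(\lambda_1,\ldots,\lambda_n)$, which we
embed in $\C$.

Put $r=\max_i|\lambda_i|>0$ and $\mu_i=\lambda_i/r$. Let
$M\subset\C^\times$ be the multiplicative monoid generated by the
$\mu_i$, so that $|a|\leq1$ for all $a\in M$. Let $\Lambda_m$ and
$\Sigma_m$ be the lists of eigenvalues of $T_{\wedge^mV}$ and
$T_{\Sym^mV}$, with every entry divided by $r^m$. Their entries lie in
$M$. We have $\Lambda_0=\Sigma_0=(1)$ and
$\Lambda_1=(\mu_1,\ldots,\mu_n)$, and $\Lambda_m$ is empty for $m>n$.

\begin{lemma}\label{lem:koszul}
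Let $f:M\to\C$ satisfy $f(1)=1$, $f(ab)=f(a)f(b)$, and $|f(a)|\leq1$
for all $a,b\in M$. Then the polynomial
\[
  E_f(t)=\sum_{j=0}^n(-t)^j\sum_{a\in\Lambda_j}f(a)
\]
has no zeros with $|t|<1$.
\end{lemma}

\begin{proof}
For $m\geq1$ the Koszul complex
\[
  0\to\wedge^mV\to\wedge^{m-1}V\otimes V\to\cdots
   \to V\otimes\Sym^{m-1}V\to\Sym^mV\to0
\]
is exact in $\Rep(G)$. Hence the products $ab$ with $a\in\Lambda_j$ and
$b\in\Sigma_{m-j}$ form the same list when $j$ runs over even values as
when it runs over odd values. Summing $f$ over these lists gives the
identity of formal series
\[
  E_f(t)\cdot\sum_{m\geq0}t^m\sum_{b\in\Sigma_m}f(b)=1.
\]
Since $F$ preserves dimensions, $\Sigma_m$ has $\binom{n+m-1}{n-1}$
entries, a number polynomial in $m$. The second factor therefore
converges for $|t|<1$, and the first cannot vanish there.
\end{proof}

\subsection{An integral weight}

\begin{lemma}\label{lem:weight}
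There is a function $v:M\to\Z_{\geq0}$ such that $v(ab)=v(a)+v(b)$, and
$v(a)=0$ if and only if $|a|=1$.
\end{lemma}

\begin{proof}
The numbers $\ell_i=-\log|\mu_i|\geq0$ generate a free abelian group
$L\subset\mathbb R$ of finite rank. Define a homomorphism
$\phi:L\to\Q$ by sending each element of a basis of $L$ to a nearby
rational number. If the approximations are close enough, then
$\phi(\ell_i)>0$ whenever $\ell_i>0$. After clearing denominators we may
assume that $\phi(L)\subset\Z$. Set $v(a)=\phi(-\log|a|)$. For
$a=\prod_i\mu_i^{m_i}$ with $m_i\geq0$, the integer
$v(a)=\sum_im_i\phi(\ell_i)$ is nonnegative, and it vanishes exactly
when $\sum_im_i\ell_i=-\log|a|$ does.
\end{proof}

\subsection{Polynomials without zeros in the bidisk}

\begin{lemma}\label{lem:bidisk}
Let $P\in\C[z,t]$ have no zeros with $|z|<1$ and $|t|<1$. If
$|t_0|\leq1$ and $P(0,t_0)=0$, then $P(1,t_0)=0$.
\end{lemma}

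\begin{proof}
Let $N$ be the degree of $P$ in $z$. For each fixed $t$ with $|t|<1$, we
can write $P(z,t)=P(0,t)\prod_{i=1}^N(1-\beta_iz)$ with
$|\beta_i|\leq1$, where some $\beta_i$ may be zero. Thus
$|P(1,t)|\leq2^N|P(0,t)|$. By continuity this inequality also holds for
$|t|=1$. Now take $t=t_0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V\neq0$, and use the notation of Section~\ref{sec:prelim}. With $v$
as in Lemma~\ref{lem:weight}, define
\[
  P(z,t)=\sum_{j=0}^n(-t)^j\sum_{a\in\Lambda_j}a\,z^{v(a)}\in\C[z,t].
\]
For $|z|<1$, Lemma~\ref{lem:koszul} applies to $f(a)=az^{v(a)}$, where
$0^0=1$. So $P$ has no zeros with $|z|<1$ and $|t|<1$.

We claim that $P(0,t_0)=0$ for some $t_0$ with $|t_0|\leq1$. Let $c_j$
be the number of entries of $\Lambda_j$ of modulus $1$, and let $q$ be
the largest index with $c_q\neq0$. Then $c_0=1$, and $q\geq1$ by the
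definition of $r$. Apply Lemma~\ref{lem:koszul} to the indicator
function of $\{a\in M:|a|=1\}$, which is multiplicative because
$|a|\leq1$ on $M$. It shows that the $q$ zeros of
$\sum_{j=0}^qc_j(-t)^j$ have modulus at least $1$. The product of their
moduli is $1/c_q$, and $c_q$ is a positive integer, so $c_q=1$.

The coefficient of $(-t)^j$ in $P(0,t)$ is the sum of the $c_j$ entries
of $\Lambda_j$ of modulus $1$. Therefore $P(0,t)$ has degree $q$,
constant term $1$, and leading coefficient of modulus $1$. The moduli of
its $q\geq1$ zeros have product $1$, and the claim follows.

By Lemma~\ref{lem:bidisk}, $P(1,t_0)=0$. On the other hand,
\eqref{eq:trace} gives
\[
  P(1,t)=\sum_{j=0}^n(-t/r)^j\tr(T_{\wedge^jV})
        =\sum_{j=0}^n\binom nj(-t/r)^j=(1-t/r)^n.
\]
Hence $r=t_0$, and so $r\leq1$. The $n$ numbers $\lambda_i$ thus lie in
the closed unit disk and have sum $\tr(T_V)=n$. Comparing real parts, we
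see that all of them equal $1$. The Cayley--Hamilton theorem now gives
$(T_V-1)^n=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hopf}]
We use two standard facts about a cotriangular Hopf algebra
\cite[equations~(6) and~(8)]{EG1}: the Drinfeld element is an algebra
homomorphism $u:A\to k$ with $S^2=u*\id_A*u^{-1}$, and $\tr(u_W)$ is the
categorical dimension of $W$.

As coalgebras $A$ and $\OO(G)$ coincide, and $J$ makes the resulting
identification of $\Rep(G)$ with finite-dimensional $A$-comodules a
symmetric tensor equivalence. The forgetful functor on $A$-comodules is
thus a dimension-preserving tensor functor on $\Rep(G)$, and the $u_W$
form a tensor automorphism of it. Categorical dimensions are invariant
under symmetric equivalences, so $\tr(u_W)=\dim W$. By
Theorem~\ref{thm:main}, $(u_W-1)^d=0$.

Choose a basis of $W$. Let $X=(x_{ij})$ be the matrix of the coaction,
with entries in $A$, and let $U=(u(x_{ij}))$ be the matrix of $u_W$.
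Applying $S^2$ to the entries of $X$ produces $UXU^{-1}$. If $L_B$ and
$R_B$ denote left and right multiplication by a scalar matrix $B$, then
applying $(S^2-1)^m$ to the entries of $X$ produces
\[
  (L_UR_U^{-1}-1)^mX=R_U^{-m}(L_{U-1}-R_{U-1})^mX.
\]
This is zero for $m=2d-1$, because $L_{U-1}$ and $R_{U-1}$ commute and
their $d$-th powers vanish. Since $A$ is the union of the coefficient
spaces of its finite-dimensional comodules, $S^2$ is locally unipotent.
\end{proof}

\end{document}
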